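\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title[Volume bounds without minimality]{Hypersurfaces with negative Yamabe invariant in mean convex manifolds: volume bounds without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barros and Cruz bounded from below the volume of a locally volume-minimizing free boundary hypersurface with negative Yamabe invariant, and proved a local splitting in the case of equality. We remove the minimizing hypothesis. Let $X$ be a compact orientable manifold of dimension $2$, $3$, $5$ or $6$ with negative Yamabe invariant. For any complete metric on $X\times\R$ with scalar curvature bounded below and mean convex boundary, every hypersurface separating the ends obeys the same bound, and equality forces a global splitting. This is false when $\dim X=4$. The result is the limiting case of an optimal inequality between the volume of a hypersurface and the width of its collar, whose extremals are warped products of Kottler type.
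\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Schoen and Yau \cite{SY} it has been known that a lower bound for the scalar curvature restricts the surfaces that can minimize area. The borderline cases are rigid, as was shown by Cai and Galloway \cite{CG} for tori and by Nunes \cite{N} for higher genus. Cai \cite{C} and Moraru \cite{Mo} treated higher dimensions, where the Yamabe invariant replaces the Euler characteristic. The free boundary versions are due to Ambrozio \cite{A} and to Barros and Cruz \cite{BC}. They have since been extended to capillary hypersurfaces \cite{PVV} and to initial data sets \cite{AM}.

Throughout, $M$ is a connected Riemannian manifold of dimension $n=m+1$ and scalar curvature $R^M$. Boundaries may be empty, and \emph{mean convex} means that $H^{\partial M}\geq0$ for the outward normal. Hypersurfaces are compact, properly embedded and transverse to $\partial M$, unless stated otherwise. The Yamabe invariant of a compact connected manifold $X^m$, $m\geq3$, is
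\begin{equation}\label{yam}
\sigma(X)=\sup_\gamma\inf_{\varphi>0}
\frac{\int_X\big(\frac{4(m-1)}{m-2}|\nabla\varphi|^2+R_\gamma\varphi^2\big)+2\int_{\partial X}\kappa_\gamma\varphi^2}
{\big(\int_X\varphi^{2m/(m-2)}\big)^{(m-2)/m}},
\end{equation}
where $R_\gamma$ is the scalar curvature of the metric $\gamma$ and $\kappa_\gamma$ is the mean curvature of $\partial X$. This is the invariant $\sigma^{1,0}(X,\partial X)$ of \cite{BC}. For $m=2$ we put $\sigma(X)=4\pi\chi(X)$. The result we start from is the following.

\begin{TheoremA}[\cite{BC}; see \cite{Mo} for closed $\Sigma$ and \cite{N,A} for $n=3$]
Let $M$ be mean convex with $R^M\geq R_0$, where $R_0<0$. If $\Sigma$ is a connected, two-sided, locally volume-minimizing free boundary hypersurface with $\sigma(\Sigma)<0$, then $\vol(\Sigma)\geq(\sigma(\Sigma)/R_0)^{m/2}$. If equality holds, a neighborhood of $\Sigma$ is isometric to a product $(-\varepsilon,\varepsilon)\times\Sigma$.
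\end{TheoremA}

Theorem A does not by itself bound the volume of the other members of a homology class. A minimizer need not exist, and when it exists its topology is not prescribed. Two recent papers address this point. Chen and Jin \cite{CJ} proved the sharp bound, with rigidity, for the slice class of $X\times\mathbb S^1$ when $X$ is a closed hyperbolic three-manifold. For $n=3$, Cruz \cite{Cr} proved a width estimate for bands of higher genus with a mean curvature barrier, and a sharp area bound for the boundary of certain complete manifolds of bounded geometry. Here we find the optimal bound for a hypersurface that satisfies no variational condition, in terms of the room available around it.

Let $\Sigma$ be a connected hypersurface that divides $M$ into two open sets $M_-$ and $M_+$, and let $t$ be the signed distance to $\Sigma$, positive on $M_+$. We say that $\Sigma$ has a \emph{collar of width} $d\in(0,\infty]$ if $\{|t|\leq c\}$ is compact for all $c<d$, and we write $M_d=\{|t|<d\}$. No injectivity radius bound is implied. If $M$ is complete, one may take $d=\infty$. A hypersurface in $M_d$, possibly empty, is \emph{homologous to} $\Sigma$ if it is the relative boundary of a region that agrees with $M_-$ outside a compact subset of $M_d$. For a number $\sigma_0<0$ we consider the topological condition
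\begin{equation}\tag{H}\label{H}
\begin{gathered}
\text{every hypersurface in $M_d$ homologous to $\Sigma$}\\
\text{has a component $S$ with $\sigma(S)\leq\sigma_0$.}
\end{gathered}
\end{equation}

Fix $R_0\in\R$. For $\lambda>\max\{0,-R_0\}$ set
\begin{equation}\label{ell}
\ell(\lambda)=\int_0^1\left(\frac{m\,s^{m-1}}{\int_s^1(R_0u^m+\lambda u^{m-2})\,du}\right)^{1/2}ds,
\end{equation}
and set $\ell(\lambda)=\infty$ for $0<\lambda\leq-R_0$.

\begin{Theorem}\label{estimate}
Let $M^n$, $3\leq n\leq7$, be mean convex with $R^M\geq R_0$. Suppose that $\Sigma$ has a collar of width $d$ and that \eqref{H} holds. Then
\begin{equation}\label{main}
d\leq\ell(\lambda),\qquad\text{where }\ \lambda=|\sigma_0|\vol(\Sigma)^{-2/m}.
\end{equation}
In particular, if $d=\infty$, then $R_0<0$ and $\vol(\Sigma)\geq(\sigma_0/R_0)^{m/2}$.
\end{Theorem}

Since $\ell$ is decreasing, \eqref{main} is a lower bound for $\vol(\Sigma)$. For $n=3$ and $R_0=0$ it reads $\operatorname{area}(\Sigma)\geq2|\sigma_0|d^2/\pi^2$. For $R_0>0$ we have $\ell(\lambda)\uparrow\pi\sqrt{m/(nR_0)}$ as $\lambda\downarrow0$, which is half of the constant in Gromov's band width inequality \cite{G2}. Thus one formula links Gromov's bound with that of Theorem A.

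The extremal metrics are built from the solution $f_\lambda$ of
\begin{equation}\label{f}
2mff''+m(m-1)(f')^2+R_0f^2+\lambda=0,\qquad f(0)=1,\quad f'(0)=0.
\end{equation}
Note that $f_\lambda\equiv1$ when $\lambda=-R_0$.

\begin{Theorem}\label{rigid}
In Theorem \ref{estimate}, suppose that $d=\ell(\lambda)<\infty$, or that $d=\infty$ and $\lambda=-R_0$. Then $M_d$ is isometric to
\[
\big((-d,d)\times\Sigma,\ dt^2+f_\lambda(t)^2g_\Sigma\big),
\]
and the induced metric $g_\Sigma$ is Einstein, with scalar curvature $-\lambda$ and totally geodesic boundary.
\end{Theorem}

For products, condition \eqref{H} is automatic with the best constant, except in one dimension.

\begin{Theorem}\label{product}
Let $X^m$ be compact, connected and orientable with $\sigma(X)<0$, and let $n=m+1\in\{3,4,6,7\}$. Give $M=X\times\R$ any mean convex metric with $R^M\geq R_0$.
\begin{itemize}
\item[I)] Condition \eqref{H} holds with $\sigma_0=\sigma(X)$ for every connected $\Sigma$ separating the two ends. The resulting bound \eqref{main} is optimal for every $X$ and $R_0$.
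\item[II)] If the metric is complete, then $R_0<0$ and every hypersurface $\Sigma$ separating the two ends satisfies
\begin{equation}\label{global}
\vol(\Sigma)\geq\Big(\frac{\sigma(X)}{R_0}\Big)^{\frac{n-1}{2}}.
\end{equation}
If equality holds, all of $M$ is isometric to $(\R\times\Sigma,dt^2+g_\Sigma)$, where $g_\Sigma$ is Einstein with scalar curvature $R_0$ and totally geodesic boundary.
\end{itemize}
For $n=5$ there is a closed $X$ with $\sigma(X)<0$ for which \eqref{global} fails.
\end{Theorem}

In II), $\Sigma$ need not be minimal, orthogonal to $\partial M$, or diffeomorphic to $X$, and nothing is assumed about the geometry at infinity. For instance, if $X^3$ is hyperbolic with totally geodesic boundary and $R_0=-6$, every such $\Sigma$ has at least the hyperbolic volume of $X$ (see Lemma \ref{three}). If $\sigma(X)\geq0$, product metrics show that there is no positive lower bound. In dimensions $5$ and $6$, manifolds with $\sigma<0$ are provided by the inequality between scalar curvature and simplicial volume announced in \cite{O}, which we do not use.

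The proofs use Gromov's $\mu$-bubbles \cite{G2}. The main new point is a weighted volume estimate for a minimizing bubble, \eqref{weighted} below. It controls exactly the $L^{m/2}$ norm that the Yamabe invariant detects. For rigidity we adapt Zhu's device \cite{Z} of forcing the bubbles to meet a given compact set. The bordism argument for Theorem \ref{product} follows those of R\"ade \cite{R} and Wang and Yao \cite{WY} for positive scalar curvature.

\begin{remark}
We expect Theorem \ref{product} to hold for all $n\neq5$, but we do not prove this. For $n\geq8$ the bubbles may be singular, and we obtain only the partial result in Remark \ref{high}. Theorem A has no such restriction, and we use it in the case $d=\infty$ of Theorem \ref{rigid}.
\end{remark}

Section \ref{prelim} collects facts on the Yamabe invariant, the model metrics and $\mu$-bubbles. Theorems \ref{estimate}, \ref{rigid} and \ref{product} are proved in Sections \ref{lower}, \ref{four} and \ref{five}, respectively.

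\section{Preliminaries and notation}\label{prelim}

\subsection{The Yamabe invariant}
Write $x_\pm=\max\{\pm x,0\}$. For a compact manifold $X^m$ with components $X_i$, put $\cc(X)=\sum_i\sigma(X_i)_-^{m/2}$. The next lemma is standard.

\begin{lemma}\label{yamabe}
Let $X^m$ be compact and connected.
\begin{itemize}
\item[a)] If a metric $\gamma$ and a continuous function $W$ satisfy
\[
\int_X(2|\nabla\varphi|^2+R_\gamma\varphi^2)+2\int_{\partial X}\kappa_\gamma\varphi^2\geq-\int_XW\varphi^2
\]
for all smooth $\varphi$, then $\cc(X)\leq\int_XW_+^{m/2}$.
\item[b)] $\cc(X)$ is the infimum of $\int_X(R_\gamma)_-^{m/2}$ over the metrics with $\kappa_\gamma\geq0$. If $\sigma(X)<0$, the infimum is approached by metrics with $\kappa_\gamma=0$ and $R_\gamma$ equal to any given negative constant.
\item[c)] If $\sigma(X)\leq\sigma_0<0$, $R_\gamma=-\lambda$, $\kappa_\gamma\geq0$ and $\lambda\vol(\gamma)^{2/m}=|\sigma_0|$, then $\gamma$ is Einstein with totally geodesic boundary.
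\end{itemize}
\end{lemma}

\begin{proof}
For $m=2$ use the Gauss--Bonnet and uniformization theorems. Let $m\geq3$. Item a) follows from $\frac{4(m-1)}{m-2}>2$ and H\"older's inequality. Item b) follows from a) and the solution of the Yamabe problem in conformal classes with nonpositive Yamabe constant \cite{E}. (If $\sigma(X)>0$, there is a metric with $R_\gamma>0$ and $\kappa_\gamma=0$.)

For c), let $\mu(\gamma')$ be the lowest eigenvalue of the quadratic form in the numerator of \eqref{yam}. It is negative, and H\"older's inequality gives $\mu(\gamma')\vol(\gamma')^{2/m}\leq\sigma_0$ for every metric $\gamma'$. Since $\mu(\gamma)\geq-\lambda$, equality holds at $\gamma$. Hence the first eigenfunction of $\gamma$ is constant, $\kappa_\gamma=0$, and $\gamma$ is a critical point of $\mu\vol^{2/m}$. As the eigenvalue is simple, $\gamma$ is also critical for $(\int R+2\int\kappa)\vol^{(2-m)/m}$. This means \cite{Ar} that
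\[
\int_X\Big\langle Ric_\gamma-\frac{R_\gamma}{m}\gamma,\eta\Big\rangle+\int_{\partial X}\langle II_\gamma,\eta\rangle=0
\]
for all symmetric tensors $\eta$, which proves c).
\end{proof}

\subsection{The model metrics}
Given a smooth function $\Lambda>\max\{0,-R_0\}$ on $\R$, consider the system
\begin{equation}\label{ode}
2k'=R_0+\frac nm k^2+\Lambda w^{2/m},\qquad w'=kw,\qquad k(0)=0,\quad w(0)=1.
\end{equation}
On its maximal interval $(a,b)$ we have $w\geq1$ and $2k'\geq R_0+\Lambda>0$. Moreover $|k|\to\infty$ at a finite endpoint.

If $\Lambda\equiv\lambda$, then $w=f_\lambda^{-m}$ and $k=-mf_\lambda'/f_\lambda$. Equation \eqref{f} has the first integral
\[
mf^{m-1}(f')^2=\int_f^1(R_0u^m+\lambda u^{m-2})\,du,
\]
so $(a,b)=(-\ell(\lambda),\ell(\lambda))$. By \eqref{ell}, $\ell$ is finite, continuous and strictly decreasing for $\lambda>\max\{0,-R_0\}$. If $R_0\leq0$, it tends to $\infty$ as $\lambda\downarrow-R_0$.

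If $R_\gamma=-\lambda$ and $\kappa_\gamma=0$, then by \eqref{f} the metric
\begin{equation}\label{model}
dt^2+f_\lambda(t)^2\gamma\quad\text{on }(-\ell(\lambda),\ell(\lambda))\times X
\end{equation}
has scalar curvature $R_0$ and minimal boundary.

\subsection{Free boundary $\mu$-bubbles and stability}\label{bubbles}
Let $P(\Omega)$ be the perimeter of $\Omega$ in the interior of $M$, and let $\partial\Omega$ denote the relative boundary. We use the following regularity theory for $n\leq7$; see \cite{Gr,DM}, and \cite{CL} for $\mu$-bubbles. If $h$ is smooth and $\Omega$ locally minimizes $P(\Omega)-\int_\Omega h$, then $\partial\Omega$ is smooth, meets $\partial M$ orthogonally, and has mean curvature $h$ for the outward normal $N$. If $\Omega_j$ are such minimizers and the $h_j$ are locally uniformly bounded, then a subsequence converges in $L^1_{\rm loc}$. The boundaries then converge locally in $C^1$, with multiplicity one, to the boundary of the limit, which is a properly embedded, possibly noncompact, $C^1$ hypersurface.

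Let $T$ be a component of $\partial\Omega$, with second fundamental form $B$, and let $\Pi$ be the second fundamental form of $\partial M$. The second variation gives
\[
\int_T|\nabla\varphi|^2\geq\int_T\big(Ric(N,N)+|B|^2+\partial_Nh\big)\varphi^2+\int_{\partial T}\Pi(N,N)\varphi^2 .
\]
We have $2(Ric(N,N)+|B|^2)=R^M-R_T+h^2+|B|^2$, $|B|^2\geq h^2/m$ and $\Pi(N,N)=H^{\partial M}-\kappa_T$. Hence, if $R^M\geq R_0$ and $H^{\partial M}\geq0$,
\begin{equation}\label{stab}
\int_T(2|\nabla\varphi|^2+R_T\varphi^2)+2\int_{\partial T}\kappa_T\varphi^2\geq\int_T\Big(R_0+\frac nmh^2+2\partial_Nh\Big)\varphi^2 .
\end{equation}

\section{Lower bound for the volume of $\Sigma$}\label{lower}

In this section $M$ is as in Theorem \ref{estimate}. Let $(k,w)$ solve \eqref{ode} on a bounded maximal interval $(a,b)$. Assume that $K=t^{-1}[a-\delta,b+\delta]$ is compact for some $\delta>0$.

We first replace $t$ by a smooth function $\tau$, as close to $t$ on $K$ as we please, such that:
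\begin{itemize}
\item $|\nabla\tau|\leq1$, and $\nabla\tau$ is tangent to $\partial M$;
\item $\tau=0$ near $\Sigma$, and $\pm\tau\geq0$ on $M_\pm$;
\item $\{a\leq\tau\leq b\}\subset K$, and $a$, $b$ are regular values of $\tau$.
\end{itemize}
To obtain $\tau$, truncate $t$ at $a-\delta$ and $b+\delta$, flatten it near $\Sigma$, and extend it evenly to the double of $M$. In normal collar coordinates the doubled metric is continuous, so mollifying increases the Lipschitz constant by an arbitrarily small amount. Average the result with its reflection. Finally multiply by a constant slightly less than $1$, chosen by Sard's theorem.

A set $\Omega$ of finite perimeter is \emph{admissible} if $D=\Omega\,\triangle\, M_-$ is relatively compact in $\{a<\tau<b\}$. For such sets let
\[
\A_\tau(\Omega)=P(\Omega)+\int_D|k(\tau)|=P(\Omega)+\int_M(\chi_\Omega-\chi_{M_-})k(\tau).
\]

\begin{proposition}\label{key}
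The functional $\A_\tau$ has an admissible minimizer $\Omega$. Its boundary is smooth and satisfies
\begin{equation}\label{weighted}
\int_{\partial\Omega}w(\tau)\leq\A_\tau(\Omega)\leq\vol(\Sigma).
\end{equation}
Every component $T$ of $\partial\Omega$ satisfies
\begin{equation}\label{cost}
\cc(T)\leq\int_T(W-E)_+^{m/2},
\end{equation}
where $W=\Lambda(\tau)w(\tau)^{2/m}$ and $E=2k'(\tau)(1-\partial_N\tau)\geq0$.
\end{proposition}

\begin{proof}
For any admissible $\Omega$ and almost every $s\in(0,b)$,
\begin{multline}\label{trunc}
\A_\tau(\Omega)-\A_\tau(\Omega\cap\{\tau<s\})\\
=P(\Omega;\{\tau>s\})+\int_{D\cap\{\tau>s\}}k(\tau)-\mathcal H^m(D\cap\{\tau=s\}).
\end{multline}
Near $\{\tau=b\}$ the unit field $Y=\nabla\tau/|\nabla\tau|$ is tangent to $\partial M$ and has bounded divergence. So $|\operatorname{div}Y|<k(\tau)$ on $\{b-\eta\leq\tau<b\}$ for some $\eta>0$. The divergence theorem on $D\cap\{\tau>s\}$ shows that \eqref{trunc} is nonnegative for almost every $s>b-\eta$. The same holds near $a$, with the competitors $\Omega\cup\{\tau<s\}$. Thus there is a minimizing sequence whose sets $D$ lie in a fixed compact subset of $\{a<\tau<b\}$. A minimizer $\Omega$ therefore exists, and Section \ref{bubbles} applies to it with $h=-k(\tau)$.

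By \eqref{ode},
\[
R_0+\frac nmh^2+2\partial_Nh=-W+E.
\]
So \eqref{cost} follows from \eqref{stab} and Lemma \ref{yamabe} a). The second inequality in \eqref{weighted} is $\A_\tau(\Omega)\leq\A_\tau(M_-)$.

For the first one, minimality and \eqref{trunc} give
\[
P(\Omega;\{\tau>s\})+\int_{D\cap\{\tau>s\}}k(\tau)\leq\mathcal H^m(D\cap\{\tau=s\})
\]
for almost every $s\in(0,b)$. Multiply by $w'(s)\geq0$ and integrate in $s$. Writing $D^+=D\cap\{\tau>0\}$ and using the coarea formula, we get
\[
\int_{\partial\Omega\cap\{\tau>0\}}(w-1)+\int_{D^+}k\,(w-1)\leq\int_{D^+}w'\,|\nabla\tau|\leq\int_{D^+}kw,
\]
where $k$, $w$ and $w'$ are evaluated at $\tau$. All these integrals are finite, so
\[
\int_{\partial\Omega\cap\{\tau>0\}}(w-1)\leq\int_{D^+}k.
\]
In the same way $\int_{\partial\Omega\cap\{\tau<0\}}(w-1)\leq\int_{D\cap\{\tau<0\}}|k|$. Adding these two inequalities and then adding $P(\Omega)$ to both sides gives \eqref{weighted}.
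\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Let $\lambda'>\max\{0,-R_0\}$ satisfy $\ell(\lambda')<d$, and apply Proposition \ref{key} with $\Lambda\equiv\lambda'$. By \eqref{H}, some component $T$ of $\partial\Omega$ has $\cc(T)\geq|\sigma_0|^{m/2}$. Hence
\begin{equation}\label{chain}
|\sigma_0|^{m/2}\leq(\lambda')^{m/2}\int_Tw(\tau)\leq(\lambda')^{m/2}\min\A_\tau\leq(\lambda')^{m/2}\vol(\Sigma),
\end{equation}
that is, $\lambda\leq\lambda'$. If $\ell(\lambda)<d$, continuity of $\ell$ would allow a choice $\lambda'<\lambda$. This proves \eqref{main}.
\end{proof}

\begin{remark}
If $M_-$ minimizes perimeter among its subsets that agree with it outside a compact set, then only the width of $M_+$ matters in \eqref{main}. Indeed, put $k=0$ on $M_-$. The inequality $P(\Omega\cup M_-)+P(\Omega\cap M_-)\leq P(\Omega)+P(M_-)$ shows that one may minimize among sets containing $M_-$, and the proof is unchanged. If $\Sigma$ minimizes on both sides, one takes $k\equiv0$ and $T=\Sigma$, and recovers the inequality of Theorem A.
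\end{remark}

\section{Proof of Theorem \ref{rigid}}\label{four}

We replace $M$ by $M_d$, so that $t:M\to(-d,d)$ is proper. Put
\[
V=\vol(\Sigma)=(|\sigma_0|/\lambda)^{m/2}.
\]
Let $(k,w)$ solve \eqref{ode} with $\Lambda\equiv\lambda$; when $d=\infty$ this means $k\equiv0$ and $w\equiv1$. For sets $\Omega$ of finite perimeter with $\Omega\,\triangle\,M_-$ relatively compact, define
\[
\A(\Omega)=P(\Omega)+\int_M(\chi_\Omega-\chi_{M_-})k(t).
\]
We shall show that the sublevel sets of $t$ minimize $\A$, and deduce from this that $t$ is smooth.

\subsection{The minimizing property of $\Sigma$}

\begin{proposition}\label{min}
We have $\A\geq V=\A(M_-)$. If $d<\infty$, there are hypersurfaces $\Sigma'\subset M_+$, arbitrarily close to $\Sigma$ in $C^\infty$, with $\vol(\Sigma')<V$.
\end{proposition}

\begin{proof}
Inequality \eqref{chain} holds for every $\lambda'>\lambda$. Fix $\Omega$, and let $\lambda'\downarrow\lambda$ and $\tau\to t$. Then $\Omega$ is eventually admissible and $\A_\tau(\Omega)\to\A(\Omega)$. Hence $\A(\Omega)\geq V$.

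Since $k(0)=0$, the integral in $\A$ is of second order along smooth variations of $\Sigma$. So $\Sigma$ is a free boundary minimal hypersurface. Suppose that $d<\infty$, so that $\lambda>(R_0)_-$. If $\Sigma$ were stable, \eqref{stab} with $h=0$ and Lemma \ref{yamabe} a) would give
\[
|\sigma_0|^{m/2}\leq\cc(\Sigma)\leq(R_0)_-^{m/2}V<|\sigma_0|^{m/2}.
\]
Thus $\Sigma$ is unstable. Moving it along a positive first eigenfunction of the second variation produces $\Sigma'$.
\end{proof}

\subsection{Foliation by minimizers}

\begin{proposition}\label{foliation}
$\A(\{t<s\})=V$ for almost every $s\in(-d,d)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $s>0$.

\smallskip\noindent\emph{Case 1: $d=\infty$.} Here $\A=P$. Let $c$ be the supremum of the numbers $r\geq0$ such that $\{t<s\}$ is a minimizer for all $s\in[0,r]$, and suppose that $c<\infty$. By lower semicontinuity $\{t<c\}$ is a minimizer. Its closure $\{t\leq c\}$ is therefore bounded by a smooth free boundary hypersurface $S$ of volume $V$.

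By \eqref{H} and Theorem A, some component of $S$ has volume at least $V$. So $S$ is connected, equality holds in Theorem A, and $M$ is a product near $S$. Outside $\{t\leq c\}$ we have $t-c=\operatorname{dist}(\cdot,S)$. Hence $\{t<s\}$ has perimeter $V$ for all $s$ slightly larger than $c$, a contradiction.

\smallskip\noindent\emph{Case 2: $d<\infty$.} Fix $0<c_1<c_2<d$ and a smooth function $\beta:\R\to[0,1]$ that is positive exactly on $(c_1,c_2)$.

\emph{Step 1: bubbles through a given slab.} For small $\varepsilon>0$ let $(k_\varepsilon,w_\varepsilon)$ solve \eqref{ode} with $\Lambda=\lambda+\varepsilon\beta$. It coincides with $(k,w)$ on $(-d,c_1]$. Where $k\geq0$, the right-hand sides of \eqref{ode} are nondecreasing in $k$ and $w$. So both $k_\varepsilon(c_2)>k(c_2+\eta)$ and $w_\varepsilon(c_2)>w(c_2+\eta)$ for some $\eta>0$. Beyond $c_2$ the two pairs solve the same autonomous system, and by comparison the maximal interval is $(-d,b_\varepsilon)$ with $b_\varepsilon<d$. As $\varepsilon\to0$, we have $b_\varepsilon\to d$ and $(k_\varepsilon,w_\varepsilon)\to(k,w)$ locally uniformly.

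Choose $\Sigma'$ as in Proposition \ref{min}, so close to $\Sigma$ that its signed distance $t'$ satisfies $|t-t'|<\min\{\varepsilon,(d-b_\varepsilon)/2\}$. On $M_-$ we have $t'\leq t-\operatorname{dist}(\Sigma,\Sigma')$. Thus $(t')^{-1}[-d-\delta,b_\varepsilon+\delta]$ is compact for small $\delta$. We may therefore apply Proposition \ref{key} to $\Sigma'$ and $(k_\varepsilon,w_\varepsilon)$, with a function $\tau_\varepsilon$ within $\varepsilon$ of $t'$ on that set. We obtain regions $\Omega_\varepsilon$ with
\begin{equation}\label{eps}
\int_{\partial\Omega_\varepsilon}w_\varepsilon(\tau_\varepsilon)\leq\A_{\tau_\varepsilon}(\Omega_\varepsilon)<V.
\end{equation}
Call a component $T$ of $\partial\Omega_\varepsilon$ \emph{essential} if $\sigma(T)\leq\sigma_0$. By \eqref{H} there is an essential component $T_\varepsilon$. Every essential component meets $\{c_1\leq\tau_\varepsilon\leq c_2\}$, since otherwise \eqref{cost} and \eqref{eps} would give $|\sigma_0|^{m/2}<\lambda^{m/2}V$.

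\emph{Step 2: the limit lies in a level set of $t$.} Let $W_\varepsilon$ and $E_\varepsilon$ be as in \eqref{cost}. Then
\[
\lambda^{m/2}V\leq\int_{T_\varepsilon}(W_\varepsilon-E_\varepsilon)_+^{m/2}\leq\int_{T_\varepsilon}W_\varepsilon^{m/2}\leq(\lambda+\varepsilon)^{m/2}\int_{T_\varepsilon}w_\varepsilon(\tau_\varepsilon)\leq(\lambda+\varepsilon)^{m/2}V.
\]
Together with \eqref{eps} and $w_\varepsilon\geq1$, this yields
\begin{equation}\label{limits}
\int_{T_\varepsilon}w_\varepsilon(\tau_\varepsilon)\to V,\qquad\vol(\partial\Omega_\varepsilon\setminus T_\varepsilon)\to0.
\end{equation}
We also have
\[
W_\varepsilon^{m/2}-(W_\varepsilon-E_\varepsilon)_+^{m/2}\geq W_\varepsilon^{m/2-1}\min\{E_\varepsilon,W_\varepsilon\},
\]
with $W_\varepsilon\geq\lambda$ and $E_\varepsilon\geq(R_0+\lambda)(1-\partial_N\tau_\varepsilon)$. Since $0\leq1-\partial_N\tau_\varepsilon\leq2$, it follows that
\begin{equation}\label{tang}
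\int_{T_\varepsilon}|\nabla^{T_\varepsilon}\tau_\varepsilon|^2\leq2\int_{T_\varepsilon}(1-\partial_N\tau_\varepsilon)\to0.
\end{equation}

Along a subsequence, $\Omega_\varepsilon\to\Omega$ as in Section \ref{bubbles}. By Step 1 we may assume that points of $T_\varepsilon$ converge to a point $x\in\partial\Omega$ with $c:=t(x)\in[c_1,c_2]$. Let $T$ be the component of $\partial\Omega$ through $x$. As $\tau_\varepsilon\to t$ locally uniformly, \eqref{tang} shows that $t\equiv c$ on $T$. In particular $T$ is compact, so the connected hypersurfaces $T_\varepsilon$ are eventually graphs over $T$. Now \eqref{limits} gives
\[
\partial\Omega=T,\qquad w(c)\vol(T)=V.
\]

The set $\{t<c\}$ is connected, because shortest paths join its points to $\Sigma$ inside it. It misses $\partial\Omega$, so it is either contained in $\Omega$ or disjoint from $\Omega$. In the second case $\Omega_\varepsilon$ would miss a neighborhood of $\Sigma$ for small $\varepsilon$. Then $\partial\Omega_\varepsilon\cap M_-=\partial(\Omega_\varepsilon\cap M_-)$ would be homologous to $\Sigma$, and it would contain an essential component on which $\tau_\varepsilon\leq0$. This contradicts Step 1. Hence $\{t<c\}\subset\Omega$, and Fatou's lemma applied to \eqref{eps} gives
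\begin{equation}\label{fatou}
\frac{V}{w(c)}+\int_{\{0<t<c\}}k(t)\leq V.
\end{equation}

\emph{Step 3: the intermediate level sets.} Put $p(s)=P(\{t<s\})$ and $G(s)=V-\int_0^skp$. Since $|\nabla t|=1$ almost everywhere, the coarea formula gives
\[
\A(\{t<s\})=p(s)+V-G(s).
\]
So $p\geq G$ by Proposition \ref{min}, and $(wG)'=wk(G-p)\leq0$. On the other hand $(wG)(0)=V$, and $(wG)(c)\geq V$ by \eqref{fatou}. Therefore $p=G$ almost everywhere on $(0,c)$. As $c\geq c_1$ and $c_1<d$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Rigidity}
Let $\psi$ be a smooth function with compact support, which need not vanish on $\partial M$, and let $u=t+\varepsilon\psi$ with $|\varepsilon|$ small. By Propositions \ref{min} and \ref{foliation}, $\A(\{u<s\})\geq\A(\{t<s\})$ for almost every $s$. Integrating in $s$ and using the coarea formula, we get
\[
\int_M(|\nabla u|-1)-\varepsilon\int_Mk(t)\psi\geq0.
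\]
We may differentiate at $\varepsilon=0$ because $|\nabla t|=1$ almost everywhere. This gives $\int_M\langle\nabla t,\nabla\psi\rangle=\int_Mk(t)\psi$. Thus $t$ is a weak solution of $\Delta t=-k(t)$ with Neumann boundary condition, and it is smooth up to the boundary.

The unit field $\nabla t$ is tangent to $\partial M$ and $t$ is proper. Its flow therefore identifies $M$ with $(-d,d)\times\Sigma$, with metric $dt^2+g_t$. The slices are orthogonal to $\partial M$ and have mean curvature $-k(t)$, hence volume $V/w(t)$. The flow lines are geodesics, so $\Pi(\partial_t,\partial_t)=0$ and $\kappa_{g_t}=H^{\partial M}\geq0$. Let $\mathring B$ be the trace-free second fundamental form of a slice. The Riccati and Gauss equations, with \eqref{ode}, give
\[
R_{g_t}=R^M-2k'+\frac nmk^2+|\mathring B|^2=-\lambda w^{2/m}+(R^M-R_0)+|\mathring B|^2.
\]
By \eqref{H} and Lemma \ref{yamabe} b),
\[
|\sigma_0|^{m/2}\leq\int_\Sigma(R_{g_t})_-^{m/2}\,d\vol_{g_t}\leq\lambda^{m/2}w(t)\vol(g_t)=|\sigma_0|^{m/2}.
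\]
Hence $R^M=R_0$ and $\mathring B=0$ everywhere. It follows that $g_t=f_\lambda(t)^2g_\Sigma$ and $R_{g_\Sigma}=-\lambda$. Lemma \ref{yamabe} c) completes the proof of Theorem \ref{rigid}. \qed

\section{Proof of Theorem \ref{product}}\label{five}

We must compare the Yamabe invariant of $X$ with that of a separating hypersurface in $X\times\R$. We begin with the effect of surgery.

\begin{lemma}\label{surgery}
Let $m\geq3$. Suppose that $X'$ is obtained from a compact manifold $X^m$, not necessarily connected, by an interior surgery of codimension at least $3$, or by attaching a handle of index at most $m-2$ along $\partial X$. Then $\cc(X')\leq\cc(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{yamabe} b), choose $\gamma$ with $\kappa_\gamma\geq0$ and $\int(R_\gamma)_-^{m/2}$ close to $\cc(X)$. The construction of Petean and Yun \cite[Section 2]{PY} performs an interior surgery by changing $\gamma$ only near the surgery sphere. The new part has arbitrarily small volume and scalar curvature at least $\min R_\gamma-1$. So the integral increases by an arbitrarily small amount.

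For a handle, first make $\kappa_\gamma>0$ by a small conformal change. Extend $\gamma$ to a manifold containing $X'$ in its interior. Lawson and Michelsohn \cite[Theorem 3.1]{LM} showed that a handle of codimension at least $2$ can be attached to a strictly mean convex domain so that the new domain is strictly mean convex and lies arbitrarily close to the union of the old one and the core of the handle. The added volume is arbitrarily small, and the extended metric is fixed. So again the integral increases by an arbitrarily small amount.
\end{proof}

Let $DX$ be the double of $X$, which is two copies of $X$ when $X$ is closed. Let $\|\cdot\|$ be the simplicial volume, and $v_3$ the volume of the regular ideal hyperbolic tetrahedron.

\begin{lemma}\label{three}
If $X^3$ is compact, connected and orientable, then $\cc(X)=\frac12\,6^{3/2}v_3\|DX\|$.
\end{lemma}

\begin{proof}
For closed orientable three-manifolds $Z$, the formula $\cc(Z)=6^{3/2}v_3\|Z\|$ follows from Perelman's work; see \cite[Section 93]{KL}, \cite{AIL} and \cite{So}. We also have $\cc(DX)\leq2\cc(X)$, by \cite[Corollary 2.5]{AB} if $\sigma(X)\leq0$ and by \cite[Theorem 5.7]{GL} otherwise. It remains to prove that $2\cc(X)\leq\cc(DX)$.

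Cut $X$ along spheres and discs. Then $X$ is obtained by $0$-surgeries and $1$-handles from pieces $X_j$, each of which is closed, or a ball, or irreducible with nonempty incompressible boundary. Since $DX$ is obtained from the $DX_j$ by $0$-surgeries, $\|DX\|=\sum\|DX_j\|$ \cite{G1}. By Lemma \ref{surgery} we may therefore assume that $X$ is a piece of the third type.

If $X$ is an interval bundle over a closed surface, shrinking the fibers gives $\cc(X)=0$. Otherwise $\partial X$ is incompressible in the irreducible manifold $DX$, no two of its components are parallel, and none bounds a twisted interval bundle. For any metric $\gamma$ on $DX$, the surface $\partial X$ is then isotopic to an embedded minimal surface \cite{FHS,MSY}. Cutting along it, as in \cite{AST}, gives two copies of $X$ with minimal boundary. Hence $2\cc(X)\leq\int_{DX}(R_\gamma)_-^{3/2}$, and we take the infimum over $\gamma$.
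\end{proof}

\begin{proposition}\label{mono}
Let $X^m$ be compact, connected and orientable, with $m\geq2$ and $m\neq4$. If $S\subset X\times\R$ is a connected hypersurface separating the two ends, then $\cc(S)\geq\cc(X)$.
\end{proposition}

\begin{proof}
The projection $\pi:X\times\R\to X$ induces a map $DS\to DX$ of degree $\pm1$, so $\|DS\|\geq\|DX\|$. This settles the case $m=3$ by Lemma \ref{three}. It also settles $m=2$, where $\cc(X)$ is again a fixed multiple of $\|DX\|$.

For $m\geq5$ we use two theorems of Wall.
\begin{itemize}
\item[i)] Consider a map from a compact manifold of dimension at least $2j$ to a finite complex, covered by a stable bundle map from the tangent bundle. It can be made $j$-connected by surgeries in the interior, and both maps extend over the trace of these surgeries \cite[Theorem 1.2]{W1}.
\item[ii)] Let $Z^q$ be a cobordism from $Z_0$ to $Z_1$, trivial along its side boundary. If $(Z,Z_1)$ is $r$-connected and $r\leq q-4$, then $Z$ is obtained from $Z_0\times[0,1]$ by attaching handles of index at most $q-r-1$ \cite[Theorem 3]{W2}.
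\end{itemize}

Let $Z$ be the region between $S$ and a distant slice, which we identify with $X$. Let $F=Z\cap(\partial X\times\R)$, a cobordism from $\partial S$ to $\partial X$. The map $\pi$ retracts $Z$ onto $X$ and $F$ onto $\partial X$, and it is covered by compatible stable isomorphisms of the tangent bundles.

Apply i) with $j=2$ to $F\to\partial X$, over each component of $\partial X$. We obtain a cobordism $F'$ with a $2$-connected retraction onto $\partial X$, so $(F',\partial X)$ is $1$-connected. By ii) with $q=m$ and $r=1$, the manifold $S'=S\cup_{\partial S}F'$ is obtained from $S$ by attaching handles of index at most $m-2$. Lemma \ref{surgery} gives $\cc(S')\leq\cc(S)$.

Glue the trace of these surgeries to $Z$ along $F$. The result is a cobordism from $S'$ to $X$, relative to their common boundary. It still has a retraction onto $X$ covered by a stable bundle map. Since its dimension is $m+1\geq6$, we can use i) to make the retraction $3$-connected. The new cobordism $Z'$ is such that $(Z',X)$ is $2$-connected. By ii) with $q=m+1$ and $r=2$, it is built on $S'$ from handles of index at most $m-2$. So $X$ is obtained from $S'$ by interior surgeries of codimension at least $3$, and $\cc(X)\leq\cc(S')$.
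\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Every loop in $X\times\R$ can be pushed off a given compact set. So if a hypersurface separates the ends, one of its components is crossed an odd number of times by every transverse path joining them, and that component also separates the ends. By Proposition \ref{mono} its Yamabe invariant is at most $\sigma(X)$. This proves \eqref{H}.

For optimality, let $\lambda>\max\{0,-R_0\}$ or $\lambda=-R_0>0$. By Lemma \ref{yamabe} b) there are metrics $\gamma$ on $X$ with $R_\gamma=-\lambda$, $\kappa_\gamma=0$ and volume arbitrarily close to $(|\sigma(X)|/\lambda)^{m/2}$. The central slice of \eqref{model} has this volume and a collar of width $\ell(\lambda)$. This proves I).

For II), apply Theorems \ref{estimate} and \ref{rigid} with $d=\infty$ to a component of $\Sigma$ that separates the ends. If equality holds in \eqref{global}, there can be no other component.

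For $n=5$ we use an example of the kind pointed out by Rosenberg \cite{Ro}. Let $X$ be the Barlow surface, which is simply connected and of general type. Then $\sigma(X)<0$ by LeBrun's theorem \cite{L}. The manifold $X'=\mathbb{CP}^2\#8\overline{\mathbb{CP}}{}^2$ has the same intersection form, so it is h-cobordant to $X$ \cite{W3}. By the s-cobordism theorem $X\times\mathbb S^1$ is diffeomorphic to $X'\times\mathbb S^1$, and hence $X\times\R$ is diffeomorphic to $X'\times\R$. Now $X'$ has metrics of positive scalar curvature and arbitrarily small volume. The corresponding product metrics violate \eqref{global} for every $R_0<0$.
\end{proof}

\begin{remark}\label{high}
Let $M$ be a compact oriented manifold that fibers over the circle with fiber $X$. Each component of an embedded representative of the fiber class lifts to the cyclic cover $X\times\R$, and one of the lifts separates the ends. So \eqref{global} holds for these representatives as well.

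If $X$ is closed, this inequality remains true for $8\leq n\leq11$. Indeed, by \cite{CMSW} the minimizers in the fiber class are smooth after an arbitrarily small perturbation of the metric. One then applies Proposition \ref{mono}, inequality \eqref{stab} with $h=0$, and Lemma \ref{yamabe} a) to a separating component, and lets the perturbation tend to zero.
\end{remark}

\end{document}
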